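\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Minimal weight expansions in algebraic bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frougny and Steiner proved that, in a Pisot base, a finite automaton recognizes the expansions with minimal absolute sum of digits.
We determine all algebraic bases with this property.
If $\beta\ne0$ is algebraic and not a root of unity, then such an automaton exists if and only if no conjugate of $\beta$ has modulus one.
When there is a conjugate of modulus one, for instance when $\beta$ is a Salem number, even the minimal expansions with digits $0$ and $B$ fail to be context-free, for all large $B$.
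The same condition on $\beta$ characterizes regularity for the Hamming weight on large alphabets.
We also give a Pisot number $\beta<3$ whose expansions of minimal weight on the alphabet $\{-1,0,1\}$ are not recognized by a finite automaton, which settles the regularity problem in a case left open by Frougny and Steiner.
\end{abstract}

\section{Introduction}

A word $x=x_1\cdots x_n$ with integer digits has two natural costs: its \emph{weight} $\|x\|=\sum_j|x_j|$, and its \emph{Hamming weight} $h(x)=\#\{j:x_j\ne0\}$.
Given a base $\beta$, one would like to know which words are the cheapest expansions of their value, and whether this can be checked with finite memory.

In base~$2$, the problem goes back to Reitwiesner~\cite{R}.
Heuberger and Muir~\cite{HM} minimize the Hamming weight in this base on intervals of digits, and Heigl and Heuberger~\cite{HH} analyse minimal expansions by dynamic programming, with emphasis on the bases attached to Koblitz curves.
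Frougny and Steiner~\cite[Theorem~3.11]{FS} proved that the expansions of minimal weight are recognized by a finite automaton whenever $\beta$ is a Pisot number.
Grabner and Steiner~\cite{GS} transferred this theorem to linear recurrent sequences of Pisot type.

Call an algebraic number \emph{hyperbolic} if none of its conjugates, the number itself included, has modulus one.
Frougny, Pelantov\'a and Svobodov\'a~\cite{FPS} showed that the hyperbolic bases of modulus greater than one are those which are roots of an integer polynomial with a dominant coefficient.
In a hyperbolic base, the representations of zero on a finite alphabet form a regular language, by Mercat~\cite{M} and Akiyama, Thuswaldner and Za\"{\i}mi~\cite{ATZ}.
Mercat also showed that, in any other algebraic base, the language of relations is not regular for a suitable finite digit set.
These results do not concern minimal weight.

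\smallskip
Throughout the paper, $\beta$ is a non-zero algebraic number which is not a root of unity.
It need not be real or an algebraic integer.
As in~\cite{FS}, we write $x\sim_\beta y$ if $\sum_jx_j\beta^{-j}=\beta^k\sum_jy_j\beta^{-j}$ for some $k\in\Z$.
For a digit set $A\subseteq\Z$ containing $0$, let
\begin{align*}
L_\beta(A)&=\{x\in A^*:\ \|x\|\le\|y\|\text{ for all }y\in A^*\text{ with }y\sim_\beta x\},\\
H_\beta(A)&=\{x\in A^*:\ h(x)\le h(y)\text{ for all }y\in A^*\text{ with }y\sim_\beta x\}.
\end{align*}
Then $L_\beta=L_\beta(\Z)$ is the set of \emph{$\beta$-expansions of minimal weight} of~\cite{FS}.
We put $A_M=\{-M,\ldots,M\}$.
Note that $L_\beta\cap A_M^*$ can be smaller than $L_\beta(A_M)$.
The two sets are equal under the following condition with $B=M+1$, see~\cite[Corollary~3.2]{FS}:
$$
(\mathrm D_B):\quad B\sim_\beta b\ \text{ for some }b\in A_{B-1}^*\text{ with }\|b\|\le B.
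$$

Our main result, Theorem~\ref{main}, is a dichotomy.
\begin{itemize}
\item If $\beta$ is hyperbolic, then one can construct a finite automaton recognizing $L_\beta$.
The same holds for $L_\beta(A_M)$ and $H_\beta(A_M)$ for all large~$M$.
\item If $\beta$ is not hyperbolic, then, for all large $M$, neither $L_\beta\cap A_M^*$ nor $L_\beta(A_M)$ is context-free, and $H_\beta(A_M)$ is not regular.
\end{itemize}
The first case contains the Pisot numbers, and also bases such as $3/2$, $1+\sqrt[3]2$ and $-1+i$.
The second case contains the Salem numbers.

The first case is treated in Section~\ref{hyp}.
For $L_\beta$, it amounts to combining the method of~\cite{FS} with the facts on hyperbolic numbers recalled above.
The Hamming weight requires a further argument, which stops the propagation of carries.
Most of the work goes into the second case, in Section~\ref{circle}.
There we construct arbitrarily long minimal words whose average weight is larger than that of any periodic minimal word.
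The construction is probabilistic and rests on a bound for the number of sparse representations of zero.

Finally, the concluding remarks of~\cite{FS} raise the question of minimal expansions on $A_{B-1}$ when $(\mathrm D_B)$ fails, in particular on $\{-1,0,1\}$ when $\beta<3$.
We show in Section~\ref{small} that regularity can fail there: for every $M\ge1$, there is a Pisot number $\beta<2M+1$ such that $L_\beta(A_M)$ is not regular.

\section{Preliminaries}

A \emph{finite automaton} has finitely many states and transitions, and a language is \emph{regular} if such an automaton recognizes it.
We refer to~\cite{HU} for regular and context-free languages.
The length of a word $x$ is denoted by $|x|$.

Let $\alpha=1/\beta$, and let $P=\sum_{i=0}^Dp_iX^i\in\Z[X]$ be its minimal polynomial, with coprime coefficients.
Then $\beta$ is hyperbolic if and only if $P$ has no zero on the unit circle.
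We identify $x_1\cdots x_n$ with $\sum_jx_jX^j$.
All elements of $\Z[X^{\pm1}]$ are also called words, and their coefficients are called digits.
We write $x\equiv y$ if $x(\alpha)=y(\alpha)$.
By Gauss's lemma, this means that $x-y=PQ$ for some word~$Q$.
Since $\sim_\beta$ is the relation $\equiv$ up to a shift, minimality can be tested with~$\equiv$.
A word $d\equiv0$ is a \emph{representation of zero}.

For a real formal series $f=\sum_{j\in\Z}f_jX^j$, put $\|f\|=\sum_j|f_j|$, $\|f\|_\infty=\sup_j|f_j|$ and $f_{\le k}=\sum_{j\le k}f_jX^j$.
Let $[f]$ be obtained by rounding each coefficient to a nearest integer.
The letters $C,c$ stand for positive constants which depend only on $\beta$ and may change from line to line.

We first invert $P$.
In the hyperbolic case, the series $g$ below is the one which defines homoclinic points in~\cite{LS}.

\begin{lemma}\label{inv}
There are a real series $g$ with $\|g\|_\infty<\infty$ and $Pg=1$, and a number $\rho\in(0,1)$, with the following property.
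If $f\in\R[X^{\pm1}]$ is supported in an interval $I$ and vanishes at all zeros of $P$ on the unit circle, then
$|(gf)_j|\le C\|f\|\rho^{\operatorname{dist}(j,I)}$ for all $j$.
In particular, the coefficients of $g$ decay exponentially if $\beta$ is hyperbolic.
\end{lemma}

\begin{proof}
The zeros of $P$ are simple, so $1/P=\sum_\gamma c_\gamma/(X-\gamma)$.
Expand $1/(X-\gamma)$ in powers of $X$ if $|\gamma|\ge1$, and in powers of $X^{-1}$ if $|\gamma|<1$.
The resulting series $g$ is real and bounded, and $Pg=1$.
The terms with $|\gamma|\ne1$ decay exponentially.
If $|\gamma|=1$ and $f(\gamma)=0$, then the product of $f$ with the expansion of $1/(X-\gamma)$ is the Laurent polynomial $f/(X-\gamma)$.
It is supported in $I$, and its coefficients are bounded by $\|f\|$.
\end{proof}

If $d=PQ$ for a word $Q$, then $Q=gd$.
Therefore
\begin{equation}\label{Q}
\|Q\|_\infty\le\|g\|_\infty\|d\|\qquad\text{and}\qquad\|Q\|_\infty\le\|g\|\,\|d\|_\infty .
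\end{equation}

Next, let $V$ be the set of places $v$ of $\mathbb Q(\alpha)$ with $|\alpha|_v<1$, where $|\cdot|_v$ extends the usual or a $p$-adic absolute value.
This set is finite.
It is non-empty by the product formula and Kronecker's theorem, see~\cite[Chapter~1]{BG}.
Put $|z|_*=\max_{v\in V}|z|_v$.
This function satisfies the triangle inequality, we have $|a|_*\le|a|$ for $a\in\Z$, and there are constants $0<\mu\le\lambda<1$ with
$$
\mu|z|_*\le|\alpha z|_*\le\lambda|z|_*\qquad\text{for all }z\in\mathbb Q(\alpha).
$$
The following Liouville inequality is the basis of Lenstra's gap principle for lacunary polynomials~\cite{L}.

\begin{lemma}\label{liou}
If $f\in\Z[X^{-1}]$ and $f(\alpha)\ne0$, then $|f(\alpha)|_*\ge\|f\|^{-D}$.
\end{lemma}

\begin{proof}
For $v\notin V$, we have $|f(\alpha)|_v\le\|f\|$ if $v$ is archimedean, and $|f(\alpha)|_v\le1$ otherwise.
The product formula, with local degrees $n_v\ge1$, gives $\prod_{v\in V}|f(\alpha)|_v^{n_v}\ge\|f\|^{-D}$.
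If $|f(\alpha)|_*\le1$, then this product is at most $|f(\alpha)|_*$.
Otherwise there is nothing to prove.
\end{proof}

The last lemma of this section is needed only for the Hamming weight.

\begin{lemma}\label{sparse}
For every $m\ge1$ there is a constant $C_m$ with the following property.
Let $v$ be a word with $\|v\|_\infty\le\|P\|$, supported in an interval $I$ of $n$ positions.
Then there is a word $v'\equiv v$, supported within distance $D$ of $I$, with $\|v'\|_\infty\le C_m$ and $h(v')\le D(n/m+2)$.
\end{lemma}

\begin{proof}
For $k\ge1$, consider the map $\Z^{k+D}\to\Z^k$ which sends $Q=\sum_{j=1-D}^kq_jX^j$ to the digits of $PQ$ at the positions $1,\ldots,k$.
Modulo any prime, $P$ is non-zero, so the matrix of this map is in echelon form and has rank $k$.
Hence the map is onto.
Thus we can erase any block of $k$ digits by subtracting a multiple of $P$, while changing only the $D$ positions on each side of the block.

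Cut $I$ into blocks of $m$ positions separated by $D$ positions, the last piece being possibly shorter.
Erase the blocks, of which there are at most $n/m+1$.
Only finitely many different blocks can occur, so the remaining digits are bounded in terms of $m$ and $P$.
\end{proof}

\section{Hyperbolic case}\label{hyp}

In this section $\beta$ is hyperbolic, hence $\|g\|<\infty$.
We first bound the digits of minimal words.
This is proved in~\cite[Proposition~3.5]{FS} for Pisot numbers, and it also follows from~\cite{FPS}.

\begin{proposition}\label{digits}
There is an integer $B$ such that every integer $a$ with $|a|\ge B$ satisfies $a\equiv b$ for some word $b$ with $\|b\|<|a|$.
Consequently $(\mathrm D_B)$ holds, and $L_\beta=L_\beta(A_M)$ for all $M\ge B$.
\end{proposition}

\begin{proof}
The word $b=a-P[ag]=P(ag-[ag])$ has weight at most
$$
\|P\|\sum_j\min(1/2,|ag_j|)=O(\log|a|).
$$
For the last assertion, a word containing a digit $a$ with $|a|\ge B$ becomes lighter when this digit is replaced by a shift of $b$.
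So every word is equivalent to a word of $L_\beta$, and $L_\beta\subseteq A_M^*$.
\end{proof}

Let $\omega$ be one of the functions $\|\cdot\|$ and $h$, and put $\kappa=1+2\|P\|\,\|g\|$.
We say that $(\omega,M)$ has the \emph{repair property} if there is a constant $E$ such that the following holds.
Whenever $\|z\|_\infty\le\kappa M$ and the digits of $z$ lie in $A_M$ outside some $D$ consecutive positions, there is a word $z'\equiv z$ with digits in $A_M$ and $\omega(z')\le\omega(z)+E$.

\begin{lemma}\label{repair}
For all large $M$, both $(\|\cdot\|,M)$ and $(h,M)$ have the repair property.
\end{lemma}

\begin{proof}
For $\|\cdot\|$, Proposition~\ref{digits} allows us to take $E=0$.

For $h$, choose $n_0$ with $\kappa\|P\|\sum_{|i|>n_0}|g_i|\le1/3$, and put $n_1=n_0+2D$, $m=Dn_1$.
Let $I_0$ be the smallest interval which contains the $D$ exceptional positions and is preceded and followed by $n_1$ zeros in $z$.
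Let $u$ be the restriction of $z$ to $I_0$.
The minimality of $I_0$ gives
$$
\#I_0\le n_1h(u)+2n_1+D.
$$
Let $I$ be the set of positions within distance $n_0$ of $I_0$, and let $r=gu$.
Then $Pr=u$, and $|r_j|\le M/(3\|P\|)$ for $j\notin I$.
Let $Q$ be the restriction of $[r]$ to $I$.
The word $v=u-PQ=P(r-Q)$ is supported in $I$ and the $D$ following positions.
We have $|v_j|\le\|P\|/2$ if $[j-D,j]\subseteq I$.
There are at most $2D$ other non-zero digits, and they are bounded by $\|P\|/2+M/3$.

Remove these digits, apply Lemma~\ref{sparse}, and add them back.
We obtain a word $u'\equiv u$, supported within distance $n_1$ of $I_0$, with
$$
\|u'\|_\infty\le C_m+\frac{\|P\|}2+\frac M3,\qquad
h(u')\le\frac{\#I_0+2n_0+D}{n_1}+4D\le h(u)+4D+4.
$$
The supports of $u'$ and $z-u$ are disjoint, and $m$ does not depend on $M$.
So $z'=z-u+u'$ has the required properties if $M$ is large.
\end{proof}

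We now build the automaton.
The idea of bounding the running difference of the weights is taken from~\cite[Theorem~3.10]{FS}.
It is also familiar from the study of geodesics in groups~\cite{NS}.

\begin{proposition}\label{automaton}
If $(\omega,M)$ has the repair property, then the words of $A_M^*$ which minimize $\omega$ among their equivalents in $A_M^*$ form a regular language.
\end{proposition}

\begin{proof}
Put $\bar q=2M\|g\|$ and $E'=E+D\kappa M$.
Let $x\in A_M^*$, and let $\omega_0$ be the least value of $\omega$ on the equivalent words with digits in $A_M$.
For a word $Q=\sum q_jX^j$ with $\|Q\|_\infty\le\bar q$, put
$$
y=x-PQ,\qquad\Delta_j=\omega(y_{\le j})-\omega(x_{\le j}).
$$
Suppose that $y_i\in A_M$ for all $i\le j$.
The word $x-PQ_{\le j}$ agrees with $y$ up to position $j$, it agrees with $x$ after position $j+D$, and its digits are bounded by $\kappa M$.
The repair property gives $\omega_0\le\omega(x)+\Delta_j+E'$.
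Thus $x$ is not minimal if $\Delta_j<-E'$.

Suppose now that $y\equiv x$ has digits in $A_M$ and $\omega(y)=\omega_0$.
By~\eqref{Q}, we have $y=x-PQ$ with $\|Q\|_\infty\le\bar q$.
Repairing $y+PQ_{\le j}$ in the same way gives $\omega_0\le\omega(y)-\Delta_j+E'$.
Hence $\Delta_j\le E'$ for all~$j$.

Consider the automaton whose states are a sink and the integer tuples $(q_{j-D+1},\ldots,q_j,\Delta_j)$ with $|q_i|\le\bar q$ and $|\Delta_j|\le E'$.
The initial state is zero.
On reading $x_j$, the automaton guesses $q_j$ and computes $y_j$ and $\Delta_j$.
The transition is allowed if $y_j\in A_M$ and $\Delta_j\le E'$, and it leads to the sink if $\Delta_j<-E'$.
The sink has a loop for every letter.
The terminal states are the sink and the states $(0,\ldots,0,\Delta)$ with $\Delta<0$.
By the two preceding paragraphs, $x$ is not minimal if and only if some word of $0^*x0^*$ is accepted.
This is a regular condition on $x$, and so is its negation.
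\end{proof}

All constants used above can be bounded effectively from $P$.
We have proved the following theorem.

\begin{theorem}\label{positive}
If $\beta$ is hyperbolic, then one can construct a finite automaton recognizing $L_\beta$.
For all large $M$, we have $L_\beta(A_M)=L_\beta$, and one can construct a finite automaton recognizing $H_\beta(A_M)$.
\end{theorem}

\section{Unit circle case}\label{circle}

In this section, up to the statement of Theorem~\ref{main}, we assume that $P$ has a zero $\gamma$ with $|\gamma|=1$.
It is not a root of unity, and $x\equiv y$ implies $x(\gamma)=y(\gamma)$.

A word with non-negative digits, placed where $\gamma^j$ is close to $1$, has weight close to $x(\gamma)$ and is therefore almost minimal.
To make it exactly minimal, we have to defeat every representation of zero that could improve it.
Such representations turn out to be sparse, and we begin by counting them.

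\subsection{Sparse representations of zero}

Let $d=\sum_{i=1}^Na_iX^{j_i}$ be a non-zero representation of zero, with $a_i\ne0$ and $j_1<\cdots<j_N$.
Its \emph{gaps} are the numbers $\ell_i=j_{i+1}-j_i$.
We call $d$ \emph{reduced} if no proper non-empty subset of its terms sums to a representation of zero.
For reduced $d$, put
$$
\tau_i=\sum_{l\ge i}a_l\alpha^{j_l-j_i},\qquad u_i=|a_i|+|\tau_i|_* .
$$
Then $\tau_i=a_i+\alpha^{\ell_i}\tau_{i+1}$ for $i<N$.
We have $\tau_1=0$, and $\tau_i\ne0$ for $i\ge2$.
For $i\ge2$, define $m_i\in\Z$ by $\lambda^{m_i+1}<|\tau_i|_*\le\lambda^{m_i}$, and put $m_1=\infty$.

\begin{lemma}\label{sums}
If $d$ is reduced and has weight $W$, then $\sum_{i\ge1}u_i+\sum_{i\ge2}|m_i|^{1/3}\le CW$.
\end{lemma}

\begin{proof}
Since $|\tau_i|_*\le\sum_{l\ge i}|a_l|\lambda^{l-i}$, we have $\sum_iu_i\le CW$.
If $m_i\le0$, then $|m_i|\le Cu_i$.
It remains to deal with the positive $m_i$.
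We claim that, for $i<k$,
\begin{equation}\label{claim}
m:=\min(m_i,m_k)\le CU^2,\qquad\text{where }U=u_i+\cdots+u_k .
\end{equation}
Let $i\le l<k$.
The polynomial $\sum_{s=i}^la_sX^{j_s-j_l}\in\Z[X^{-1}]$ has weight at most $U$.
Its value at $\alpha$ is $\alpha^{-(j_l-j_i)}\tau_i-\alpha^{\ell_l}\tau_{l+1}$, which is non-zero because $d$ is reduced.
Lemma~\ref{liou} gives
\begin{equation}\label{block}
U^{-D}\le\mu^{-(j_l-j_i)}\lambda^m+\lambda^{\ell_l}|\tau_{l+1}|_* .
\end{equation}
Let $t$ be the least integer with $\lambda^tU<U^{-D}/2$, so that $1\le t\le CU$.
Suppose that $\mu^{-tU}\lambda^m<U^{-D}/2$.
If $\ell_i,\ldots,\ell_{l-1}$ are less than $t$, then $j_l-j_i\le tU$, and~\eqref{block} gives $\lambda^{\ell_l}U>U^{-D}/2$, hence $\ell_l<t$.
By induction, $j_{k-1}-j_i\le tU$.
Now~\eqref{block} with $l=k-1$ and $|\tau_k|_*\le\lambda^m$ yields $U^{-D}\le2\mu^{-tU}\lambda^m$, a contradiction.
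Therefore $\mu^{-tU}\lambda^m\ge U^{-D}/2$, which implies~\eqref{claim}.

For $s\ge1$, list the indices $i$ with $m_i\ge s$, the first one being $1$.
Apply~\eqref{claim} to consecutive indices of this list.
Each $u_l$ is counted at most twice, so $\#\{i\ge2:m_i\ge s\}\le CWs^{-1/2}$.
Summation by parts gives
$$
\sum_{i\ge2,\ m_i>0}m_i^{1/3}\le CW\sum_{s\ge1}s^{-1/2}s^{-2/3}\le CW.\qedhere
$$
\end{proof}

\begin{proposition}\label{count}
There is a constant $C_0$, depending only on $\beta$, with the following property.
Let $0<\delta\le1/2$ and $\ell\ge C_0\log(1/\delta)$.
Consider the reduced representations of zero of weight $W$ which have at most $\delta W$ gaps smaller than $\ell$.
There are none if $W<1/(C_0\delta)$.
In general, their number up to shifts is at most $\exp(C_0\delta\log(1/\delta)W)$.
\end{proposition}

\begin{proof}
Put $R=1/\delta$, and let $k_1$ be the largest integer with $\lambda^{k_1}\ge R^{-D-1}/2$.
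Then $0\le k_1\le C\log R$.
If $C_0$ is large enough, we have therefore
\begin{equation}\label{ell}
2\mu^{-k_1}\lambda^\ell R<(2R)^{-D}.
\end{equation}
Call an index $i$ \emph{ordinary} if $i<N$, $\ell_i\ge\ell$, $u_i\le R$ and $u_{i+1}\le R$, and \emph{exceptional} otherwise.
For ordinary $i$, we have $|\tau_i-a_i|_*\le\lambda^\ell R$.
Lemma~\ref{liou} gives $|a_i|_*\ge R^{-D}$, so that, by~\eqref{ell},
\begin{equation}\label{size}
R^{-D}/2\le|\tau_i|_*\le R .
\end{equation}
In particular, the index $1$ is exceptional.
Since $N\ge2$, either some gap is smaller than $\ell$ or some $u_i$ exceeds $R$.
By Lemma~\ref{sums}, both cases imply $\delta W\ge c$.
This proves the first assertion.
It also follows that the set $S$ of exceptional indices satisfies $\#S\le1+\delta W+C\delta W\le C\delta W$.

Normalize $j_1=0$.
We show that $d$ is determined by $S$ and the pairs $(a_i,m_i)$, $i\in S$.
First, $N=\max S$, and $a_1$ is given.
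Let $i\ge2$, and suppose that the first $i-1$ terms are known.
They determine the non-zero number
$$
\sigma=\alpha^{\ell_{i-1}}\tau_i=-\sum_{l<i}a_l\alpha^{j_l-j_{i-1}}.
$$
The quantity $|\alpha^{-s}\sigma|_*$ grows at least by the factor $1/\lambda$ when $s$ increases by one.
Hence $m_i$ determines $\ell_{i-1}$, which settles the case $i\in S$.

If $i$ is ordinary, suppose that two continuations are possible, with digits $a,a'$ and corresponding values $\tau,\tau'$ of $\tau_i$.
We may assume that $\tau=\alpha^k\tau'$, where $k\ge0$ is the difference of the two gaps.
By~\eqref{size}, we have $k\le k_1$.
The polynomial $f=aX^{-k}-a'$ has weight at most $2R$, and
$$
|f(\alpha)|_*=|(\tau'-a')-\alpha^{-k}(\tau-a)|_*\le2\mu^{-k_1}\lambda^\ell R<(2R)^{-D}.
$$
Thus $f(\alpha)=0$ by Lemma~\ref{liou}, and $\gamma^k=a/a'$ is real.
Since $|\gamma|=1$ and $\gamma$ is not a root of unity, we get $k=0$ and $a=a'$.

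It remains to count the possible data, in which we replace $m_1$ by $0$.
Give to a set $S\subseteq\{1,\ldots,W\}$ with pairs $(a_i,m_i)\in\Z^2$, $i\in S$, the mass
$$
\prod_{i\in S}\delta^5\exp\big(-\delta(|a_i|+|m_i|^{1/3})\big).
$$
As $\sum_{a,m\in\Z}\exp(-\delta(|a|+|m|^{1/3}))\le C\delta^{-4}$, the total mass is at most $(1+C\delta)^W$.
By Lemma~\ref{sums} and the bound on $\#S$, the data of each $d$ have mass at least $\delta^{C\delta W}e^{-C\delta W}$.
The second assertion follows.
\end{proof}

\subsection{Dense expansions of minimal weight}

We use two classical results.
The first is a consequence of the theory of linear forms in logarithms~\cite{BW}: since $\gamma$ is algebraic, of modulus one and not a root of unity,
\begin{equation}\label{baker}
|\gamma^n-1|\ge n^{-C}\qquad\text{for all }n\ge2.
\end{equation}
The second is the Lov\'asz local lemma~\cite[Lemma~5.1.1]{AS}.
Let $\mathcal E_d$ be finitely many events, each determined by some members of a family of independent random variables.
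Suppose that there are $z_d\in[0,1)$ with $\Pr[\mathcal E_d]\le z_d\prod_{d'}(1-z_{d'})$, where $d'$ runs through the other events sharing a variable with $\mathcal E_d$.
Then, with positive probability, none of the events occurs.

\begin{proposition}\label{dense}
For every large $B$, there are arbitrarily long words $x\in L_\beta\cap\{0,B\}^*$ with $\|x\|\ge cB^{1/5}|x|$.
\end{proposition}

\begin{proof}
Put
$$
J=\{j\ge1:\ 1-\re\gamma^j\le B^{-8/5}\},\qquad
J'=\{j\in\Z:\ 1-|\re\gamma^j|\le B^{-1/5}\},
$$
so that $J\subseteq J'$.
The powers of $\gamma$ are equidistributed on the circle, hence $J$ has density at least $cB^{-4/5}$.
Put $\delta=2B^{-7/5}$ and $\ell=C_0\log(1/\delta)$.
For distinct $j,j'\in J'$, we have $|\gamma^{2(j-j')}-1|\le6B^{-1/10}$.
By~\eqref{baker}, this implies $|j-j'|\ge cB^c\ge\ell$ if $B$ is large.

Let $J_n$ consist of the first $2n$ elements of $J$, grouped into $n$ consecutive pairs.
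Choose one position in each pair, uniformly and independently.
Let $x$ be the word of length $\max J_n$ with the digit $B$ at the chosen positions and $0$ elsewhere.
Then $\|x\|=Bn\ge cB^{1/5}|x|$ for large $n$.
We show that $x\in L_\beta$ with positive probability.

Suppose that $x\notin L_\beta$.
Among the words $d\equiv0$ with $\|x-d\|<\|x\|$, choose one with the fewest non-zero digits.
It is reduced, because $\|x-d\|-\|x\|$ is additive over words $d$ with disjoint supports.
Put $W=\|d\|$ and $T(d)=\{j\in J_n:d_j>0\}$.
The difference $|x_j-d_j|-x_j$ equals $|d_j|$ for $j\notin T(d)$, and it is at least $|d_j|-2B$ for $j\in T(d)$.
Therefore
\begin{equation}\label{T}
\#T(d)>W/(2B).
\end{equation}
Since $d(\gamma)=0$, we also have
$$
\sum_{j:\,d_j\ne0}\big(|x_j-d_j|-x_j+d_j\re\gamma^j\big)<0 .
$$
A term with $x_j=B$ is at least $-d_j(1-\re\gamma^j)\ge-|d_j|B^{-8/5}$.
A term with $x_j=0$ equals $|d_j|+d_j\re\gamma^j$ and is non-negative.
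It is at least $B^{-1/5}$ if $j\notin J'$, and at least $1$ if $j\in T(d)$.
Consequently, $d$ has at most $WB^{-7/5}$ non-zero digits outside $J'$, and
\begin{equation}\label{event}
\#\{j\in T(d):x_j=0\}\le WB^{-8/5}.
\end{equation}
Every gap smaller than $\ell$ has an end outside $J'$, so there are at most $\delta W$ such gaps.

Let $\mathcal F$ be the set of reduced representations of zero $d$ which satisfy~\eqref{T} and have at most $\delta W$ gaps smaller than $\ell$, where $W=\|d\|$.
This set does not depend on the random choices, and it is finite by~\eqref{T} and Proposition~\ref{count}.
For $d\in\mathcal F$, let $\mathcal E_d$ be the event~\eqref{event}.
We have shown that $x\in L_\beta$ if none of these events occurs.

The event $\mathcal E_d$ depends only on the pairs which meet $T(d)$.
Their number lies between $W/(4B)$ and $W$.
Each of them contributes to the left side $Y$ of~\eqref{event} with probability at least $1/2$.
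Markov's inequality applied to $2^{-Y}$ gives, for large $B$,
$$
\Pr[\mathcal E_d]\le2^{WB^{-8/5}}(3/4)^{W/(4B)}\le e^{-W/(15B)}.
$$
Put $z_d=e^{-W/(30B)}$.
By Proposition~\ref{count}, every $d\in\mathcal F$ has weight $W\ge cB^{7/5}$, so $z_d\le1/2$.
Moreover, the elements of $\mathcal F$ of weight $W$ fall into at most $e^{W/(60B)}$ classes up to shifts, if $B$ is large.
In each class, at most $2W$ words have a non-zero digit in a given pair.
Hence the sum of $z_d$ over the events depending on a given pair is at most
$$
\sum_{W\ge cB^{7/5}}2We^{-W/(60B)}\le\frac1{60B}
$$
for large $B$.
Using $1-z\ge e^{-2z}$ for $0\le z\le1/2$, we obtain
$$
z_d\prod_{d'}(1-z_{d'})\ge e^{-W/(30B)}e^{-2W/(60B)}\ge\Pr[\mathcal E_d].
$$
None of the conditions on $B$ depends on $n$, and the local lemma completes the proof.
\end{proof}

\subsection{Periodic factors}

In contrast to Proposition~\ref{dense}, a factor which can be repeated indefinitely has average weight bounded independently of $B$.

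\begin{lemma}\label{pump}
Let $\{-\|P\|,\ldots,B+\|P\|\}\subseteq A\subseteq\Z$, and let $u,v,w,v',u'\in\{0,B\}^*$.
If $uv^kwv'^ku'\in L_\beta(A)$ for all $k\ge0$, then $\|vv'\|\le\|P\|\,|vv'|$.
\end{lemma}

\begin{proof}
Let $z=uv^kwv'^ku'$ with $k$ large, and suppose that $v$ is non-empty.
Let $I$ be the interval occupied by $v^k$, and let $s$ be the series of period $|v|$ which agrees with $z$ on $I$.
No zero of $P$ is a root of unity, so multiplication by $P$ is invertible on the real series of period $|v|$.
Thus $s=Pr$ with $r$ periodic, and $\|r\|_\infty$ does not depend on $k$.

Choose $\varphi:\Z\to[0,1]$ which vanishes outside $I$ and on the last $D$ positions of $I$, equals $1$ on all but $O(1)$ positions of $I$, and satisfies
$$
D\|P\|\,\|r\|_\infty\,|\varphi(j+1)-\varphi(j)|\le1/2\qquad\text{for all }j.
$$
Here $O(1)$ is with respect to $k$.
Put $Q=[\sum_j\varphi(j)r_jX^j]$.
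Then $PQ$ is supported in $I$, and
$$
|(PQ)_j-\varphi(j)s_j|\le\|P\|/2+1/2\le\|P\|.
$$
Hence $z-PQ$ has digits in $A$, and all but $O(1)$ of its digits in $I$ are bounded by $\|P\|$.

We treat $v'^k$ in the same way.
The result is a word equivalent to $z$, with digits in $A$ and with weight at most $k\|P\|\,|vv'|+O(1)$.
Since $z$ is minimal and $\|z\|\ge k\|vv'\|$, the lemma follows by letting $k\to\infty$.
\end{proof}

\begin{theorem}\label{negative}
Let $\beta$ be non-hyperbolic and $B$ sufficiently large.
If $\{-\|P\|,\ldots,B+\|P\|\}\subseteq A\subseteq\Z$, then $L_\beta(A)\cap\{0,B\}^*$ is not context-free.
\end{theorem}

\begin{proof}
Suppose that this language $L$ is context-free.
By the pumping lemma, there is $n_0$ such that every word of $L$ longer than $n_0$ can be written as $uvwv'u'$, with $vv'$ non-empty and $uv^kwv'^ku'\in L$ for all $k\ge0$.
In particular $uwu'\in L$.
Lemma~\ref{pump} and induction on the length give $\|x\|\le\|P\|\,|x|+Bn_0$ for all $x\in L$.
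But $L$ contains $L_\beta\cap\{0,B\}^*$, so this contradicts Proposition~\ref{dense} as soon as $cB^{1/5}>\|P\|$.
\end{proof}

\subsection{Hamming weight}

For the Hamming weight we argue differently.
We show that two minimal words can partly cancel each other across a long block of zeros.

Let $\Gamma$ be the set of zeros of $P$ on the unit circle, and put $|f|_\Gamma=\max_{\gamma\in\Gamma}|f(\gamma)|$.
Let $h_M(u)$ be the least Hamming weight of a word $y\equiv u$ with digits in $A_M$.
For each $\eta>0$, the set
$$
J_\eta=\{j\ge0:\ |\gamma^j-1|\le\eta\text{ for all }\gamma\in\Gamma\}
$$
is infinite with bounded gaps, because rotations of a torus are uniformly recurrent.

\begin{lemma}\label{upper}
There is a constant $K$, depending only on $\beta$, such that the following holds for every $\eta\in(0,1/2)$ and all $M$ which are large in terms of $\eta$.
\begin{enumerate}
\item[(a)] For fixed $k$, the words $u$ supported in $[0,k]$ satisfy $h_M(u)\le K|u|_\Gamma/M+O(\log(2+\|u\|))$.
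\item[(b)] The integers $N\ge2$ satisfy $h_M(N)\le(1+K\eta)N/M+O(\log N)$.
\end{enumerate}
The implied constants do not depend on $u$ and $N$.
\end{lemma}

\begin{proof}
We make two observations.
First, let a word $u$ and $s\in\R[X^{\pm1}]$ be supported in an interval of $n$ positions, with $|u-s|_\Gamma=0$ and $\|s\|_\infty\le M-C_m-1$.
Then
\begin{equation}\label{approx}
h_M(u)\le h(s)+Dn/m+O(\log(2+\|u-s\|)).
\end{equation}
Indeed, by Lemma~\ref{inv}, $Q=[g(u-s)]$ is supported within distance $O(\log(2+\|u-s\|))$ of the interval.
The coefficients of $u-s-PQ$ are bounded by $\|P\|/2$.
Hence $u-PQ=[s]+v$ for a word $v$ with $\|v\|_\infty\le\|P\|$, and we apply Lemma~\ref{sparse} to $v$.

Second, for every $f\in\R[X^{\pm1}]$, there is $s\in\R[X^{\pm1}]$ with $|f-s|_\Gamma=0$ and $\|s\|_\infty\le M/2$, supported in an interval of at most $C|f|_\Gamma/M+D$ positions which can be placed anywhere.
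Indeed, by Lagrange interpolation, the values of $f$ on $\Gamma$ can be matched on any $D$ consecutive positions, with real coefficients bounded by $C|f|_\Gamma$.
We average these solutions over $\lceil2C|f|_\Gamma/M\rceil$ adjacent blocks.

Assertion (a) follows from the two observations with $f=u$ and $m=D$.

For (b), let $L$ bound the gaps of $J_\eta$.
Let $s'$ have the coefficient $(1-\eta)M$ at the first $\lfloor N/M\rfloor$ elements of $J_\eta$, and $0$ elsewhere.
Then $|N-s'|_\Gamma\le2\eta N+M$.
The second observation, applied to $f=N-s'$, gives $s''$ supported on the last $n''\le C\eta N/M+C$ negative positions.
Take $m=\lceil DL/\eta\rceil$ and $M\ge(C_m+1)/\eta$.
Then~\eqref{approx} with $s=s'+s''$ yields
$$
h_M(N)\le\frac NM+n''+\frac Dm\Big(\frac{LN}M+n''+1\Big)+O(\log N)\le(1+C\eta)\frac NM+O(\log N).\qedhere
$$
\end{proof}

\begin{theorem}\label{hamming}
If $\beta$ is not hyperbolic, then $H_\beta(A_M)$ is not regular for any sufficiently large~$M$.
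\end{theorem}

\begin{proof}
Fix $\eta\in(0,1/2)$ with $2K\eta\le1$ and $K(2\sqrt{8K\eta}+2\eta)<1$, and let $M$ be as in Lemma~\ref{upper}.
Suppose that $H=H_\beta(A_M)$ is recognized by a complete deterministic automaton with $k_0$ states.
We first show that
\begin{equation}\label{glue}
x0^kx'\in H\qquad\text{for all }x,x'\in H\text{ and }k\ge k_0 .
\end{equation}
Fix non-zero $x,x'\in H$, the other cases being trivial.
Suppose that $y\equiv z=x0^kx'$ has digits in $A_M$ and $h(y)<h(z)$.
Then $d=z-y$ has weight at most $2Mh(z)$, a bound independent of $k$.
It has a run of $t\ge k/h(z)-1$ zeros inside the factor $0^k$, say just after position $b$.
We obtain $|\alpha^{-b}d_{\le b}(\alpha)|_*\le\lambda^t\|d\|$.
For large $k$, Lemma~\ref{liou} gives $d_{\le b}\equiv0$.
Thus $y$ splits into two parts equivalent to $x$ and to a shift of $x'$, and $h(y)\ge h(x)+h(x')$, a contradiction.
So $x0^kx'\in H$ for all large $k$.
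The state reached by $x0^k$ is periodic in $k$ for $k\ge k_0$, and~\eqref{glue} follows.

Since $\gamma^{-1}=\bar\gamma$ is a zero of $P$, the substitution $X\mapsto X^{-1}$ preserves the relation $\equiv$.
Hence $H$ is closed under reversal, as well as under change of sign.

Fix $k\in J_\eta$ with $k>3k_0+D$.
Let $N$ be large, and let $y\equiv N$ have digits in $A_M$ and $h(y)=h_M(N)$.
For all $\gamma\in\Gamma$, Lemma~\ref{upper}(b) gives
\begin{equation}\label{tight}
N=y(\gamma)\le\|y\|\le Mh(y)\le(1+2K\eta)N\le2N .
\end{equation}
After a reversal if necessary, $y'=y_{\le0}$ satisfies $h(y')\ge h(y)/2\ge N/(2M)$.
It is a prefix of a word of $H$, so it can be completed to a word $x\in H$ by appending fewer than $k_0$ letters.
By~\eqref{glue}, the word
$$
z=x(X)-X^kx(X^{-1})
$$
belongs to $H$.
Therefore $h_M(z)=2h(x)\ge N/M$.

We now find a cheaper equivalent of $z$.
Write $y-N=PQ$.
By~\eqref{Q}, we have $\|Q\|_\infty=O(N)$, and the word $y'-PQ_{\le0}$ is supported in $[0,D]$.
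It follows that $z\equiv u$ for a word $u$ supported in $[0,k]$ with $\|u\|=O(N)$.
For $\gamma\in\Gamma$, \eqref{tight} gives
$$
\sum_j|y_j|(\im\gamma^j)^2\le2\sum_j\big(|y_j|-y_j\re\gamma^j\big)=2(\|y\|-N)\le4K\eta N .
$$
By the Cauchy--Schwarz inequality, $|\im y'(\gamma)|\le\sqrt{8K\eta}\,N$.
Hence
$$
|u(\gamma)|=\big|x(\gamma)-\gamma^k\overline{x(\gamma)}\big|\le2|\im y'(\gamma)|+\eta\|y\|+O(1)\le\big(2\sqrt{8K\eta}+2\eta\big)N+O(1).
$$
By Lemma~\ref{upper}(a) and the choice of $\eta$, we get $h_M(z)<N/M$ for large $N$, a contradiction.
\end{proof}

We can now collect the results of the last two sections.

\begin{theorem}\label{main}
For a non-zero algebraic number $\beta$ which is not a root of unity, the following assertions are equivalent.
\begin{enumerate}
\item[(i)] No conjugate of $\beta$ has modulus one.
\item[(ii)] The condition $(\mathrm D_B)$ holds for some $B$.
\item[(iii)] The set $L_\beta$ is recognized by a finite automaton.
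\item[(iv)] The set $L_\beta\cap A_M^*$ is context-free for infinitely many $M$.
\item[(v)] The set $L_\beta(A_M)$ is context-free for infinitely many $M$.
\item[(vi)] The set $H_\beta(A_M)$ is regular for infinitely many $M$.
\end{enumerate}
If they hold, then one can construct finite automata recognizing $L_\beta$ and, for all large $M$, the sets in (iv), (v) and (vi).
\end{theorem}

\begin{proof}
By Proposition~\ref{digits} and Theorem~\ref{positive}, (i) implies all the other statements.
Suppose that (i) fails.
If $B\equiv b$ and $\|b\|\le B$, then $B=\sum_jb_j\gamma^j$ forces $b_j\gamma^j=|b_j|$ for all $j$.
As $\gamma^j$ is not real for $j\ne0$, we get $b=B$, so (ii) fails.
Context-free languages are closed under intersection with $\{0,B\}^*$.
Hence Theorem~\ref{negative} with $A=\Z$, $B=M$ excludes (iii) and (iv), and with $A=A_M$, $B=M-\|P\|$ it excludes (v).
Theorem~\ref{hamming} excludes (vi).
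\end{proof}

\section{Small alphabets}\label{small}

For a Pisot number satisfying $(\mathrm D_{M+1})$, the set $L_\beta(A_M)$ is regular by~\cite[Corollary~3.2 and Theorem~3.10]{FS}.
The next theorem shows that this hypothesis cannot be removed, for any $M$.
For $M=1$, the base is $\beta\approx2.9615$, and the two weights coincide.

\begin{theorem}\label{example}
Let $M\ge1$, and let $\beta$ be the largest real root of $X^4-(2M+1)X^3+1$.
Then $\beta$ is a Pisot number, $2M<\beta<2M+1$, and $L_\beta(A_M)$ is not regular.
\end{theorem}

\begin{proof}
By Rouch\'e's theorem, the polynomial has three roots in the open unit disc, and it changes sign between $2M$ and $2M+1$.
So $\beta$ is a Pisot number.
The polynomial is irreducible, since a monic integer factor not vanishing at $\beta$ would have a non-zero constant term of modulus less than one.
Thus $P=1-(2M+1)X+X^4$.

For $m\ge3$ and $n\ge1$, consider the word
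$$
x=M^m\big((M-1)(M-1)M\big)^n,
$$
which has length $N=m+3n$ and weight $Mm+(3M-2)n$.
We show that $x\in L_\beta(A_M)$ if $m\le n$, and that $x\notin L_\beta(A_M)$ if $m>n+8$.
Then the prefixes $M^9,M^{18},M^{27},\ldots$ lead to distinct states in every deterministic automaton recognizing $L_\beta(A_M)$, which proves the theorem.

The words $y\equiv x$ are given by
\begin{equation}\label{y}
y_i=x_i-(2M+1)q_i+q_{i+1}+q_{i-3},
\end{equation}
where $(q_i)_{i\in\Z}$ is a finitely supported sequence of integers.
Take first $q_i=1$ for $1\le i\le N$, and $q_i=0$ otherwise.
Then $y_0=y_{N+1}=y_{N+2}=y_{N+3}=1$, $y_1=y_2=y_3=y_N=-M$, and $y_i=x_i-2M+1$ for $3<i<N$.
This word has digits in $A_M$ and weight $\|x\|-m+n+8$, which proves the second claim.

Now let $y\ne x$ be any word of the form~\eqref{y} with digits in $A_M$.
Let $\bar q=\max_i|q_i|$.
At the last index $i$ with $|q_i|=\bar q$, equation~\eqref{y} gives $(2M+1)\bar q\le2M+2\bar q-1$, so $\bar q=1$.
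If the value $-1$ occurred, then the last index $i$ with $q_i=-1$ would have $y_i\ge2M$, because $x_i\ge0$.
Hence $(q_i)$ is the indicator function of a non-empty finite set $S$.
The condition $|y_i|\le M$ gives two rules.
\begin{enumerate}
\item[(a)] If $i\in S$ and $i-3\notin S$, then $x_i=M$ and $i+1\in S$.
\item[(b)] If $x_i=M$, and $i+1$ or $i-3$ belongs to $S$, then $i\in S$.
\end{enumerate}
Let $s=\min S$.
Rule (a) shows that $s,s+1,s+2\in S$ and $x_s=x_{s+1}=x_{s+2}=M$.
Rule (b) shows that $x_{s-1}\ne M$.
Therefore $s=1$.
By (b) and induction, $S$ contains every position $i$ with $x_i=M$, and $|y_i|\ge M-1$ at these positions.

Let $i\in\{m,m+3,\ldots,N-3\}$, so that $i,i+3\in S$ and $x_{i+1}=x_{i+2}=M-1$.
We have $y_{i+2}\le-M$ if $i+2\in S$, and $y_{i+2}\ge M$ otherwise.
If $i+1\in S$, then $y_{i+1}\le-M$ and $|y_i|\ge M-1$.
If $i+1\notin S$, then $y_i\le-M$ and $y_{i+1}\ge M-1$.
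In all cases,
$$
|y_i|+|y_{i+1}|+|y_{i+2}|\ge3M-1 .
$$
Adding the positions $1,\ldots,m-1$ and $N$, we obtain
$$
\|y\|\ge(M-1)m+(3M-1)n=\|x\|-m+n,
$$
which proves the first claim.
\end{proof}

\section{Concluding remarks}

The restriction to large alphabets is necessary on both sides of the dichotomy.
On the hyperbolic side, this is shown by Theorem~\ref{example}.
On the other side, if $|\beta|>2M+1$, then no non-zero representation of zero has its digits in $A_{2M}$.
In this case $L_\beta(A_M)=H_\beta(A_M)=A_M^*$, whatever the conjugates of $\beta$ are.
For transcendental $\beta$, every word is minimal.

\smallskip
We have not determined the least $M$ from which the dichotomy holds, and we do not know whether the regularity of $L_\beta(A)$ is decidable from $\beta$ and a finite set $A$.
For the Hamming weight in a non-hyperbolic base, we have excluded finite automata only.
Whether $H_\beta(A_M)$ can be context-free for large $M$ in such a base is left open.

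\end{document}
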